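\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}}

\title{Factoriality, inner amenability and property Gamma for HNN extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the centre of every HNN extension of a tracial von Neumann algebra, and its central
sequences outside the ascending part. We characterize the inner amenable ascending HNN extensions
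of groups. For every $m$ we construct an ICC inner amenable HNN extension of type $F_m$ whose factor
does not have property Gamma. In particular, Effros's question has a negative answer among finitely
presented groups.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous calculons le centre de toute extension HNN d'une alg\`ebre de von Neumann traciale, ainsi que ses
suites centrales hors de la partie ascendante. Nous caract\'erisons les extensions HNN ascendantes
int\'erieurement moyennables. Pour tout $m$, nous construisons une extension HNN de type $F_m$, CCI et
int\'erieurement moyennable, dont le facteur n'a pas la propri\'et\'e Gamma.
\end{abstract}

\section*{Introduction}

Several properties of a group $\Gamma$ were first isolated for what they say about its von Neumann
algebra $L(\Gamma)$. This algebra is a II$_1$ factor exactly when $\Gamma$ is ICC \cite{MvN}, and if
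the factor has property Gamma, then $\Gamma$ is inner amenable \cite{Eff}. Stalder \cite{Sta} raised
the problem of characterizing these two group properties beyond the case of free products, and gave
sufficient conditions for $\Gamma=HNN(\Lambda,H,K,\phi)$. His main theorem says that, when
$H\cap K\neq\Lambda$, the group $\Gamma$ is ICC provided that every non-trivial finite conjugacy class
of $\Lambda$ inside $H\cap K$ has an element which is not periodic under $\phi$. He also proved that
$\Gamma$ is inner amenable when $\phi$ has arbitrarily long orbit segments made of non-trivial central
elements of $\Lambda$.

The ICC extensions have since been characterized by Cornulier \cite{Cor} and Pr\'eaux \cite{Pre}. For
HNN extensions of von Neumann algebras, Ueda \cite{Ue1,Ue2} described the centre and the central
sequences, assuming that the base contains suitable unitaries orthogonal to the associated subalgebras
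(see also \cite{HI} for amalgams). Duchesne, Tucker-Drob and Wesolek \cite{DTW} characterized inner
amenability for non-ascending extensions. Finally, Effros asked whether inner amenability implies
property Gamma for ICC groups. Vaes \cite{Vae} gave a counterexample, and Li \cite{Li} has just given a
finitely generated one, which is not finitely presented. Bashwinger and Zaremsky
\cite[Question 6.3]{BZ} ask for examples with stronger finiteness properties. Our aim is to go further
on each of these points.

All groups are countable, and we write $G^*=G\setminus\{1\}$. Let $A$ be a tracial von Neumann algebra,
$B$ a von Neumann subalgebra, $\theta:B\to A$ a trace-preserving embedding and $C=\theta(B)$. Put
$$Z_\theta=\{a\in Z(A)\cap B:\ \theta(a)=a\}.$$
Let $z_+$ (respectively $z_-$) be the largest projection $z\in Z_\theta$ such that $Az=Bz$
(respectively $Az=Cz$). The first two statements need no further assumption.

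\begin{Thm}\label{centre}
Let $M=HNN(A,B,\theta)$ and $z=z_+z_-$. Then
$$Z(M)=Z_\theta(1-z)\oplus Z(Az\rtimes_\theta\Z).$$
The algebra $M$ is a factor if and only if $Z_\theta=\C$ and, in the case $A=B=C$, no power $\theta^j$
with $j\geqslant1$ is inner.

In particular, if $B\cap C\neq A$ and one of $A$, $B$, $C$, $B\cap C$ is a factor, then $M$ is a factor.
\end{Thm}

\begin{Thm}\label{suites}
Let $M=HNN(A,B,\theta)$ and $e=(1-z_+)(1-z_-)$. Then
$$(M'\cap M^\omega)e=\{x\in A'\cap B^\omega:\ \theta^\omega(x)=x\}\,e .$$
\end{Thm}

Stalder's theorem is a special case of Theorem \ref{centre} (Example \ref{groupes}). The next theorem
treats the extensions left aside in \cite{DTW}, so that inner amenability is now characterized for all
HNN extensions. The proposition after it strengthens the conclusion of
\cite[Proposition 0.2]{Sta}, which concerns classes with one element.

\begin{Thm}\label{asc}
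The group $\Gamma=HNN(\Lambda,\Lambda,K,\phi)$ is inner amenable if and only if at least one of the
following holds:
\begin{enumerate}
\item[(a)] for every finite $F\subseteq\Lambda$ and $\eps>0$, there are $i\geqslant0$ and a probability
measure $\mu$ on $\Lambda^*$ with $\|\phi^i(g)\mu\,\phi^i(g)^{-1}-\mu\|_1<\eps$ for all $g\in F$;
\item[(b)] for every finite $F\subseteq\Lambda$, there are distinct $i,j\geqslant0$ and
$\lambda\in\Lambda$ with $\phi^i(g)=\lambda\phi^j(g)\lambda^{-1}$ for all $g\in F$.
\end{enumerate}
\end{Thm}

\begin{Prop}\label{chaines}
Let $\Gamma=HNN(\Lambda,H,K,\phi)$. Suppose that for every $n$ there are finite conjugacy classes
$C_0,\dots,C_n$ of $\Lambda$, contained in $(H\cap K)^*$, with $\phi(C_{i-1})=C_i$. Then $\Gamma$ is
inner amenable. If their size is bounded independently of $n$ and $\Gamma$ is ICC, then $L(\Gamma)$
has property Gamma.
\end{Prop}

In general, however, no finiteness condition $F_m$ makes inner amenability equivalent to property Gamma.

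\begin{Thm}\label{Fm}
For every $m\geqslant1$, there is an ICC inner amenable group of type $F_m$ whose von Neumann algebra
does not have property Gamma. It can be chosen to be an HNN extension, either ascending or
non-ascending. In particular, there are finitely presented examples.
\end{Thm}

We do not obtain a single example of type $F_\infty$; that part of the question in \cite{BZ} remains
open.

\paragraph{Structure of the article}
Section \ref{Prelim} collects definitions and quoted results. Theorems \ref{centre} and \ref{suites}
are proved in Section \ref{Fact}, and Theorem \ref{asc} and Proposition \ref{chaines} in
Section \ref{Moy}. Both sections end with examples. Section \ref{Fin} is devoted to Theorem \ref{Fm}.

\section{Preliminaries}\label{Prelim}

\paragraph{Inner amenability and property Gamma}
A group $\Gamma$ is \emph{ICC} if it is infinite and all its conjugacy classes except $\{1\}$ are
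infinite. As in \cite{Sta}, it is \emph{inner amenable} if it is trivial or if $\Gamma^*$ carries a
conjugation-invariant mean. (In \cite{DTW} the mean is required to be atomless, which is automatic for
ICC groups.) The existence of such a mean is equivalent to that of probability measures $\mu_n$ on
$\Gamma^*$ with $\|\gamma\mu_n\gamma^{-1}-\mu_n\|_1\to0$ for all $\gamma\in\Gamma$.

A \emph{tracial} von Neumann algebra $M$ comes with a faithful normal tracial state $\tau$. We fix a
free ultrafilter $\omega$ on $\N$ and write $M^\omega$ for the tracial ultrapower. A II$_1$ factor with
separable predual has property Gamma if and only if $M'\cap M^\omega\neq\C$ \cite{Con}. Otherwise it is
called \emph{full}.

\paragraph{HNN extensions}
For an isomorphism $\phi:H\to K$ between subgroups of $\Lambda$, we put
$$HNN(\Lambda,H,K,\phi)=\langle\Lambda,t\mid t^{-1}ht=\phi(h)\ \ \forall h\in H\rangle .$$
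The extension is \emph{ascending} if $H=\Lambda$ or $K=\Lambda$. Replacing $t$ by $t^{-1}$ exchanges
these two cases.

For algebras we refer to \cite{Ue1} and \cite[Section 3]{FV}. The tracial algebra $M=HNN(A,B,\theta)$
is generated by $A$ and a unitary $t$ with $t^{-1}bt=\theta(b)$ for $b\in B$. Write $A\ominus B$ for
the orthogonal complement of $B$ in $A$. A word $a_0t^{\eps_1}a_1\cdots t^{\eps_n}a_n$, with
$n\geqslant1$, $a_i\in A$ and $\eps_i=\pm1$, is \emph{reduced} if $a_i\in A\ominus B$ whenever
$(\eps_i,\eps_{i+1})=(-1,1)$, and $a_i\in A\ominus C$ whenever $(\eps_i,\eps_{i+1})=(1,-1)$.
Reduced words have trace zero. The space $L^2(M)$ is the orthogonal sum of $L^2(A)$ and of the
$A$-bimodules spanned by the reduced words with a given sequence $(\eps_1,\dots,\eps_n)$. For group
algebras, the construction gives $L(HNN(\Lambda,H,K,\phi))$.

\paragraph{Finiteness properties}
A group is of \emph{type $F_m$} if it has a classifying space with finite $m$-skeleton. Type $F_2$
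means finitely presented. We use the following facts.
\begin{enumerate}
\item[(F1)] Type $F_m$ is preserved by group extensions, and by HNN extensions whose base and
associated subgroups are of type $F_m$. A group acting cellularly and cocompactly, with finite
stabilizers, on an $(m-1)$-connected complex is of type $F_m$ \cite{Bro}, \cite[Chapter 7]{Geo}.
\item[(F2)] For $d\geqslant3$, the group $\SL_d(\F_2[x])$ is of type $F_{d-2}$ \cite{BKW}. It has
property (T), being a lattice in $\SL_d(\F_2((x^{-1})))$ \cite{BHV}.
\item[(F3)] Suppose that a finite simplicial complex is covered by subcomplexes, and that each
non-empty intersection of $l$ of them is $(k-l+1)$-connected. Then the complex is $k$-connected if and
only if the nerve of the cover is \cite[Theorem 10.6]{Bjo}.
\end{enumerate}
The next lemma is known (compare \cite{Mes,Kah}). We include its short proof.

\begin{Lem}\label{voisins}
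Let $k\geqslant-1$, and let $Y$ be a non-empty finite flag complex in which any $2k+2$ or fewer
vertices have a common neighbour. Then $Y$ is $k$-connected.
\end{Lem}

\begin{proof}
We argue by induction, the case $k=-1$ being clear. Cover $Y$ by the closed stars of its vertices,
which are contractible full subcomplexes. An intersection of $l$ stars, with $2\leqslant l\leqslant k+2$,
is a non-empty flag complex in which any $2k+2-l$ or fewer vertices have a common neighbour. Since
$2k+2-l\geqslant2(k-l+1)+2$, it is $(k-l+1)$-connected. Any $2k+2$ stars meet, so the nerve contains the
$(k+1)$-skeleton of the simplex on its vertices, and is $k$-connected. Now apply (F3).
\end{proof}

\section{Factoriality and infinite conjugacy classes}\label{Fact}

Let $M=HNN(A,B,\theta)$. Like the arguments of Murray and von Neumann and of Ueda, ours sorts words by
their first letter. It uses no unitary of $A$.

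Let $\cH_\pm\subseteq L^2(M)$ be the closed span of the reduced words with $\eps_1=\pm1$. These spaces
are $A$-bimodules. Let $\cK_\pm\subseteq\cH_\pm$ be the closed span of those words which moreover have
$a_0=1$. These spaces are right $A$-modules, and $B\cK_+=\cK_+$, $C\cK_-=\cK_-$. Let $U$ be the unitary
$\xi\mapsto t\xi t^{-1}$.

\begin{Lem}\label{mots}
We have $(A\ominus B)\cK_+\perp\cK_+$ and $(A\ominus C)\cK_-\perp\cK_-$. Moreover,
$$U\cK_+\subseteq\cK_+,\qquad U^*\cK_-\subseteq\cK_-,\qquad U(\cK_-^\perp)\subseteq\cK_+\oplus L^2(B).$$
\end{Lem}

\begin{proof}
If $w,w'$ are reduced words beginning with $t$ and $a\in A\ominus B$, then $w^*aw'$ is reduced, so its
trace is zero. This gives the first relation, and the second is symmetric. Hence $\cK_-^\perp$ is
spanned by $A$, by $\cH_+$, and by the reduced words with $\eps_1=-1$ and $a_0\in A\ominus C$.
Multiplying on the left by $t$, we get $t\cK_-^\perp=\cK_+$.

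Let $w=ta_1\cdots t^{\eps_n}a_n$ be reduced. The word $wt^{-1}$ is reduced if $\eps_n=-1$ or
$a_n\in A\ominus C$. If $\eps_n=1$ and $a_n\in C$, then $ta_nt^{-1}\in B$. In that case $wt^{-1}$ is a
shorter reduced word beginning with $t$ when $n\geqslant2$, and lies in $B$ when $n=1$. Thus
$$\cK_+t^{-1}\subseteq\cK_+\oplus L^2(B)\subseteq\cK_-^\perp .$$
The first and third inclusions of the lemma follow. The second is symmetric to the first.
\end{proof}

We now work in the Hilbert space ultrapower of $L^2(M)$, which contains $L^2(M)$ and $M^\omega$. The
ultrapowers of the subspaces above are denoted by the same letters, and Lemma \ref{mots} holds for them.
A vector $\xi$ is \emph{central} if it commutes with $A$ and $t$. It is \emph{normal} if
$a\mapsto\langle a\xi,\xi\rangle$ is normal on $A$. Elements of $L^2(M)$ and of $M^\omega$ are normal.

\begin{Lem}\label{central}
Let $\xi$ be a normal central vector and let $\xi_\pm$ be its projection on $\cH_\pm$. Then
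$\xi-\xi_+-\xi_-\in L^2(B)$. The vectors $\xi_\pm$ are central and satisfy $z_\pm\xi_\pm=\xi_\pm$.
\end{Lem}

\begin{proof}
Let $\cK$ be a closed subspace with $U\cK\subseteq\cK$, and let $P_\cK$ be the projection on it. Then
$P_{U\cK}\xi=UP_\cK\xi$ has the same norm as $P_\cK\xi$. As $U\cK\subseteq\cK$, the two vectors are
equal, that is, $P_\cK\xi$ is fixed by $U$. The same holds if $U^*\cK\subseteq\cK$.

Hence $P_{\cK_+}\xi$ and $P_{\cK_-}\xi$ are fixed by $U$. The fixed vector $\xi-P_{\cK_-}\xi$ lies in
$\cK_-^\perp$, and therefore in $U(\cK_-^\perp)\subseteq\cK_+\oplus L^2(B)$. So
$\xi\in L^2(B)\oplus\cK_+\oplus\cK_-$, which shows that $\xi_\pm=P_{\cK_\pm}\xi$. These vectors thus
commute with $t$. Since $\cH_\pm$ are $A$-bimodules, they also commute with $A$ and are normal.

For $a\in A\ominus B$, the vector $a\xi_+=\xi_+a$ belongs to $\cK_+$ and is orthogonal to $\cK_+$, so it
is zero. The left ideal $I=\{a\in A:a\xi_+=0\}$ is two-sided because $\xi_+$ is central, and weakly
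closed because $\xi_+$ is normal. Write $I=A(1-p)$ with $p$ a central projection of $A$. From
$(A\ominus B)p=0$ we see that $Ap$ is orthogonal to $A\ominus B$. So $p\in B$ and $Ap=Bp$. Furthermore,
$$\theta(1-p)\xi_+=t^{-1}(1-p)\xi_+t=0 .$$
Thus $\theta(1-p)\leqslant1-p$, with equality since $\theta$ preserves the trace. Hence
$p\leqslant z_+$ and $z_+\xi_+=\xi_+$. The case of $\xi_-$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suites}]
An element of $A'\cap B^\omega$ fixed by $\theta^\omega$ commutes with $A$ and $t$, hence with $M$.
In particular $Z_\theta\subseteq Z(M)$. Conversely, let $x\in(M'\cap M^\omega)e$. Lemma \ref{central}
gives $x_\pm=ex_\pm=ez_\pm x_\pm=0$, so $x\in B^\omega$. Finally, $\theta^\omega(x)=t^{-1}xt=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{centre}]
Let $x\in Z(M)$, and consider the central vector $\eta=(x_+)^*$ of $L^2(M)$. It lies in the closed span
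of the reduced words whose last exponent is $-1$. So $\eta=\eta_++\eta_-$, and $\eta_+$ lies in the
closed span $\cL$ of the reduced words with first exponent $1$ and last exponent $-1$. The operator $U$
maps such a word of length $n$ to one of length $n+2$, so $\bigcap_jU^j\cL=0$ in $L^2(M)$. As $\eta_+$
is fixed by $U$, it is zero. Lemma \ref{central} then gives $z_-\eta=\eta$, and therefore $zx_+=x_+$.
By symmetry, $zx_-=x_-$. It follows that $x(1-z)$ lies in $B\cap Z(M)=Z_\theta$.

On $Az=Bz=Cz$, the map $\theta$ is an automorphism. Multiplication by $z$ kills every reduced word whose
exponents are not all equal, so $Mz=Az\rtimes_\theta\Z$. This proves the formula.

If $M$ is a factor, then $Z_\theta=\C$. Assume from now on that $Z_\theta=\C$, so that $z\in\{0,1\}$. If
$z=0$, then $M$ is a factor. There remains the case $A=B=C$. The Fourier components $a_jt^j$ of a central
element of $A\rtimes_\theta\Z$ are central, and $(a_jt^j)^*(a_jt^j)\in A\cap Z(M)=\C$. If $M$ is not a
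factor, some $a_j$ with $j\neq0$ is thus a non-zero multiple of a unitary, and $\theta^j$ is inner.

Conversely, let $\theta^j=\mathrm{Ad}\,u$ with $j\geqslant1$. All the unitaries $\theta^i(u)$ implement
$\theta^j$, so they differ by central unitaries and commute with each other. Also $\theta^j(u)=u$. The
product $v=u\,\theta(u)\cdots\theta^{j-1}(u)$ is therefore fixed by $\theta$ and implements
$\theta^{j^2}$. So $t^{j^2}v$ is a central unitary of trace zero.

The last assertion holds because $Z_\theta$ lies in the centre of each of the four algebras.
\end{proof}

\begin{Ex}\label{groupes}
If $H\cap K\neq\Lambda$, then $HNN(\Lambda,H,K,\phi)$ is ICC if and only if no non-empty finite subset
of $H^*$ is stable under both $\phi$ and conjugation by $\Lambda$.
\end{Ex}

\begin{proof}
If $H\neq\Lambda$, then $A\ominus B$ contains a unitary. Since $(A\ominus B)z_+=0$, we get $z_+=0$.
Likewise $z_-=0$ if $K\neq\Lambda$. So the centre is $Z_\theta$. The sum of the elements of a set as in
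the statement is a non-scalar element of $Z_\theta$. Conversely, given a non-scalar element of
$Z_\theta$, the elements of $H^*$ at which its Fourier coefficient takes a given non-zero value form
such a set.
\end{proof}

This recovers the criterion of \cite{Cor,Pre}. A set as above is a union of finite classes of $\Lambda$
inside $H\cap K$, all of whose elements are $\phi$-periodic, so we also recover
\cite[Th\'eor\`eme 0.1]{Sta}.

\begin{Rem}\rm
If $M$ is a factor, Theorem \ref{suites} describes all central sequences unless $A=B$ or $A=C$. If, say,
$A=B$, then $M=\tilde A\rtimes\Z$ with $\tilde A=(\bigcup_nt^nAt^{-n})''$, and $\Z$ acts ergodically on
$Z(\tilde A)$. When this centre is diffuse, Rokhlin's lemma gives property Gamma. Otherwise $M$ is a
matrix algebra over the crossed product of a factor $P$ by $\Z$. By Marrakchi's theorem \cite{Mar}, $M$
is then full if and only if $P$ is full and $\Z\to\mathrm{Out}(P)$ is injective with discrete image.
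\end{Rem}

\begin{Rem}\rm
Theorem \ref{centre} fails for Ueda's general extensions, where there need be no invariant tracial
state. Take $B=\ell^\infty(\Z)$, with minimal projections $e_i$ and $\theta(e_i)=e_{i+1}$. Let
$A=\C^2\oplus\ell^\infty(\Z\setminus\{0\})$, where $e_0$ is the unit of $\C^2$. Then $A\neq B$ and
$Z_\theta=\C$. Yet, if $p$ is a minimal projection of $\C^2$, then $\sum_{i\in\Z}t^ipt^{-i}$ is a
non-trivial central projection of the extension.
\end{Rem}

\section{Inner amenability}\label{Moy}

In the following proof, the averaging is the one which shows that $\Lambda$ is co-amenable in $\Gamma$
\cite{MP}, and the use of the convolution $\check\mu*\mu$ follows \cite[Section 2]{DTW}.

\begin{proof}[Proof of Theorem \ref{asc}]
The groups $\Lambda_i=t^i\Lambda t^{-i}$ increase with $i$. Their union $N$ is the kernel of the
homomorphism $\Gamma\to\Z$ which counts the exponents of $t$. Every element of $\Gamma$ has the form
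$t^i\lambda t^{-j}$ with $i,j\geqslant0$, and for $g\in\Lambda$ we have
$$g\,(t^i\lambda t^{-j})\,g^{-1}=t^i\,\phi^i(g)\lambda\phi^j(g)^{-1}\,t^{-j}.$$
Measures can be approximated by finitely supported ones. So (a) says that $N^*$ carries asymptotically
$\Lambda$-invariant probability measures. Condition (b) says that each finite subset of $\Lambda$ is
centralized by an element of $\Gamma\setminus N$.

In both cases there is a $\Lambda$-invariant mean $\mu$ on $\Gamma^*$. The mean
$\frac1n\sum_{i=n}^{2n-1}t^i\mu t^{-i}$ is invariant under $\Lambda_n$, and conjugation by $t$ changes it
by at most $2/n$ in norm. Any cluster point of these means is $\Gamma$-invariant.

Conversely, suppose that $\Gamma$ is inner amenable and that (a) fails. For a finite set
$F\subseteq\Lambda$, put $\partial_F(\mu)=\sum_{g\in F}\|g\mu g^{-1}-\mu\|_1$. There are a finite set
$F_0$ and $\eps>0$ such that $\partial_{F_0}(\mu)\geqslant\eps\|\mu\|_1$ for every positive
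$\mu\in\ell^1(N^*)$. Let $F\supseteq F_0$ be finite, let $\delta<\min(\eps/6,1/3)$ be positive, and
choose a probability measure $\mu$ on $\Gamma^*$ with $\partial_F(\mu)<\delta$. The cosets of $N$ are
stable under conjugation, so $\partial_F$ is additive over them. We may therefore assume that $\mu$ is
carried by a single coset. Since $\delta<\eps$, this coset is not $N$.

Let $\mu'=\check\mu*\mu$ be the law of $x^{-1}y$, where $x$ and $y$ are independent with law $\mu$. It
is carried by $N$ and satisfies $\partial_F(\mu')<2\delta$. Hence $\mu'(N^*)<2\delta/\eps<1/3$, and
$$\max_x\mu(x)\geqslant\sum_x\mu(x)^2=\mu'(1)>2/3 .$$
As $\partial_F(\mu)<1/3$, the point where $\mu$ is maximal is centralized by $F$. It lies outside $N$,
so (b) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chaines}]
Average the uniform probability measures on $C_0,\dots,C_{n-1}$. The result is $\Lambda$-invariant, and
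conjugation by $t$ changes it by at most $2/n$. So $\Gamma$ is inner amenable.

Now assume that the sizes are bounded and that $\Gamma$ is ICC. Put $A=L(\Lambda)$ and $M=L(\Gamma)$.
Label a chain of $2n+1$ classes as $C^{(n)}_{-n},\dots,C^{(n)}_n$. For $i\in\Z$, the sums of the
elements of $C^{(n)}_i$, for $n\geqslant|i|$, form a bounded sequence. This defines
$y_i\in Z(A)^\omega$. The automorphism $\alpha=\mathrm{Ad}\,t^{-1}$ maps $y_i$ to $y_{i+1}$, so it
preserves the abelian von Neumann algebra $D$ generated by the $y_i$. Its fixed points in $D$ belong to
$M'\cap M^\omega$. We may therefore assume that $\alpha$ is ergodic on $D$.

If $D$ had an atom, it would be finite-dimensional, and $\alpha^l$ would be the identity on $D$ for some
$l\geqslant1$. Then $y_1+\dots+y_l$ would be fixed and of trace zero. It would also be non-zero, since
its terms have non-negative integer Fourier coefficients. This contradicts ergodicity, so $D$ is
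diffuse. Rokhlin's lemma gives projections $p_j\in D$ with $\tau(p_j)\to1/2$ and
$\|\alpha(p_j)-p_j\|_2\to0$. Taking a suitable term in a representing sequence of each $p_j$, we get
projections of $Z(A)$ with the same two properties. They define a non-scalar element of
$M'\cap M^\omega$.
\end{proof}

For Baumslag--Solitar groups, and for certain extensions along central cyclic subgroups, property Gamma
was already known; see \cite{Fim} and Ozawa's theorem in \cite[Theorem 1.4]{Kid}. The bound on the sizes
cannot be dropped. Indeed, the group of \cite{Li} is an HNN extension with arbitrarily long chains of
finite classes, and its factor is full.

\begin{Ex}
If $\Lambda$ is finitely generated and $\phi\in\mathrm{Aut}(\Lambda)$, then $\Lambda\rtimes_\phi\Z$ is
inner amenable if and only if $\Lambda$ is inner amenable or $\phi$ has finite order in
$\mathrm{Out}(\Lambda)$.
\end{Ex}

\begin{proof}
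We may assume that $\Lambda$ is non-trivial. Transporting $\mu$ by $\phi^{-i}$ shows that (a) is
equivalent to the inner amenability of $\Lambda$. For (b), take $F$ to be a generating set.
\end{proof}

\section{Inner amenability and finiteness properties}\label{Fin}

We now prove Theorem \ref{Fm}. The idea of excluding property Gamma by means of property (T) and of
atoms in a relative commutant is due to Vaes \cite{Vae}. Modules over $\F_2[x]$ linked by an additive
shift appear in \cite{Li}. Our modules are nested, and we choose them so that the Kazhdan group
\emph{normalizes} an affine analogue of a Houghton group. The finiteness properties of the latter are
obtained by adapting the arguments of Brown \cite{Bro} and Lee \cite{Lee} for Houghton groups.

Fix $m\geqslant1$, and put $d=m+2$, $r=2m+1$ and $V=\F_2^d$. Let
$$W=\bigoplus_{j=1}^r\ \bigoplus_{i\geqslant1}V_{j,i},$$
where $V_{j,i}=\{v_{j,i}:v\in V\}$ is a copy of $V$. We call $\bigoplus_iV_{j,i}$ the $j$-th \emph{ray}.
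For $n\in\Z^r$, write $|n|=\sum_jn_j$. For $n\in\N^r$ (with $0\in\N$), define
$$D_n=\bigoplus_j\bigoplus_{i\leqslant n_j}V_{j,i},\qquad s^n(v_{j,i})=v_{j,i+n_j},$$
so that $W=D_n\oplus s^nW$. We say that $n$ is \emph{large} if all its coordinates are.

A linear map $\alpha:W\to W$ is an \emph{eventual translation}, with vector $\nu=\nu(\alpha)\in\Z^r$, if
$\alpha(v_{j,i})=v_{j,i+\nu_j}$ for all $v$, all $j$ and all large $i$. For large $n$ we then have
\begin{equation}\label{ev}
\alpha s^n=s^{n+\nu}\qquad\text{and}\qquad\alpha(D_n)\subseteq D_{n+\nu}.
\end{equation}
If $\alpha$ is injective, the first equality shows that $\alpha(W)$ has codimension $d|\nu|$. Let $G$ be
the group of bijective eventual translations. For $g\in G$ we get $|\nu(g)|=0$, and
$gD_n=D_{n+\nu(g)}$ for large $n$. Let $\Delta=W\rtimes G$, which acts on $W$ by affine maps. The linear
part of an affine map $f$ is denoted by $\bar f$, and the direction of an affine subspace $S$ by
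$\bar S$.

Make each ray an $\F_2[x]$-module by $xv_{j,i}=v_{j,i-1}$ for $i\geqslant2$ and $xv_{j,1}=0$. This
module is $E^d$, where $E=\F_2[x,x^{-1}]/\F_2[x]$. The group $Q=\SL_d(\F_2[x])^r$ acts on $W$, one
factor on each ray, and it preserves every $D_n$. Far out on a ray, an element $q\in Q$ lowers the index
$i$ by a bounded amount and commutes with translations. So $qgq^{-1}\in G$ and $\nu(qgq^{-1})=\nu(g)$
for $g\in G$. Our group is
$$\Gamma=\Delta\rtimes Q=W\rtimes(G\rtimes Q).$$

\begin{Lem}\label{DeltaFm}
The group $\Delta$ is of type $F_m$.
\end{Lem}

\begin{proof}
\emph{The complex.} Let $\cV$ be the set of pairs $y=(S,\alpha)$, where $S$ is a finite affine subspace
of $W$, $\alpha$ is an injective eventual translation, and $W=\bar S\oplus\alpha(W)$. The \emph{height}
of $y$ is $h(y)=|\nu(\alpha)|=(\dim S)/d\in\N$. The monoid $\N^r$ and the group $\Delta$ have commuting
actions on $\cV$:
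$$y\cdot n=(S+\alpha(D_n),\ \alpha s^n),\qquad\delta y=(\delta S,\ \bar\delta\alpha).$$
Each map $n\mapsto y\cdot n$ is injective, because $\nu(\alpha s^n)=\nu(\alpha)+n$. Let $X$ be the
quotient of $\cV\times[0,\infty)^r$ by the relations $(y\cdot n,u)\sim(y,n+u)$. It is a cube complex
with one cube $\{y\}\times[0,1]^J$ for each $y\in\cV$ and $J\subseteq\{1,\dots,r\}$. The top vertex of
this cube is $y\cdot1_J$, where $1_J$ is the indicator function of $J$. The height extends to $X$ by
$h(y,u)=h(y)+\sum_ju_j$.

\emph{Contractibility.} Let $o=(\{0\},\id)$. For $y=(S,\alpha)$ and $n$ large, \eqref{ev} gives
$S+\alpha(D_n)\subseteq D_{n+\nu(\alpha)}$, and the two sides have the same dimension. Hence
$y\cdot n=o\cdot(n+\nu(\alpha))$. The homotopy $(y,u)\mapsto(y,u+(\lambda,\dots,\lambda))$, with
$\lambda\geqslant0$, therefore pushes any finite subcomplex into the embedded orthant
$\{o\}\times[0,\infty)^r$. So $X$ is contractible.

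\emph{The action.} Let $(S,\alpha)$ and $(S',\alpha')$ have the same height. An affine bijection
$\delta:S\to S'$ extends to $W$ by $\delta(p+\alpha w)=\delta p+\alpha'w$. This is an element of
$\Delta$ taking the first vertex to the second, and every such element arises in this way. Thus $\Delta$
is transitive on the vertices of each height, with finite stabilizers. Each vertex is the bottom of
$2^r$ cubes, so $\Delta$ acts cocompactly on the subcomplex $X_{4m}$ formed by the cubes whose vertices
have height at most $4m$.

\emph{Descending links.} Fix $y=(S,\alpha)$. A cube with top vertex $y$ is given by a set $J$ and a
vertex $(S',\alpha')$ with $(S',\alpha')\cdot1_J=y$. For $j\in J$, put $\beta_j(v)=\alpha'(v_{j,1})$.
Each $p\in S$ has a unique expression $p=p'+\sum_{j\in J}\beta_j(f_j(p))$ with $p'\in S'$. We obtain
linear maps $\beta_j:V\to\bar S$ and affine maps $f_j:S\to V$ such that
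$$\bar f_j\beta_j=\id,\qquad\bar f_i\beta_j=0\quad(i\neq j).$$
Conversely, such a family comes from exactly one cube: $S'=\bigcap_jf_j^{-1}(0)$, and $\alpha'$ is
determined by the $\beta_j$ and by $\alpha's^{1_J}=\alpha$. Faces containing $y$ correspond to
subfamilies. The descending link of $y$ is therefore a finite flag complex. Its vertices are the triples
$(j,\beta,f)$ with $\bar f\beta=\id$, and two of them are adjacent when $j\neq j'$ and
$\bar f\beta'=\bar f'\beta=0$.

Suppose that $h(y)\geqslant4m+1$, and take at most $2m$ vertices $(j_i,\beta_i,f_i)$ of the link. Since
$r>2m$, there is an index $j$ different from all the $j_i$. The space $\bigcap_i\ker\bar f_i$ has
dimension at least $(2m+1)d$, while $Y=\sum_i\beta_i(V)$ has dimension at most $2md$. So there is an
injective linear map $\beta:V\to\bigcap_i\ker\bar f_i$ with $\beta(V)\cap Y=0$. Choose an affine map $f$
with $\bar f\beta=\id$ and $\bar f(Y)=0$. Then $(j,\beta,f)$ is a common neighbour. By
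Lemma \ref{voisins}, the link is $(m-1)$-connected.

By the Morse lemma \cite{BB}, $X$ is obtained from $X_{4m}$, up to homotopy, by coning off the
descending links of the higher vertices. This does not change $\pi_i$ for $i\leqslant m-1$. So $X_{4m}$
is $(m-1)$-connected, and (F1) applies.
\end{proof}

\begin{Lem}\label{orbites}
The elements of $\Gamma$ with finite orbit under conjugation by $Q$ are exactly those of $W$.
\end{Lem}

\begin{proof}
Every element of $W$ lies in some $D_n$, so it has a finite orbit. Conversely, let $\gamma=wgq$, with
$w\in W$, $g\in G$ and $q\in Q$, be centralized by a finite index subgroup $Q'$ of $Q$. For every ray $j$
and all $k\neq l$ in $\{1,\dots,d\}$, the group $Q'$ contains an elementary matrix $1+T_{j,k,l}$ acting
on that ray. Here $T_{j,k,l}$ has a single non-zero entry, in position $(k,l)$, and we may take this
entry in $x\F_2[x]$.

The element $q$ commutes with all these matrices, so its components are scalar. As $1$ is the only unit
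of $\F_2[x]$, we get $q=1$. Then $g$ commutes with the operators $T_{j,k,l}$ on $W$. Multiplication by a
non-zero polynomial is surjective on $E$, so the image of $T_{j,k,l}$ is the $k$-th summand $E_{j,k}$ of
the $j$-th ray. Hence $gE_{j,k}=E_{j,k}$. In particular $g$ maps each ray onto itself, and counting
codimensions in each ray gives $\nu(g)=0$. So $g-1$ has finite rank.

The operator $T=T_{j,k,l}T_{j,l,k}$ is surjective and locally nilpotent on $E_{j,k}$, and it commutes
with $g-1$. It is thus both surjective and nilpotent on the finite space $(g-1)E_{j,k}$, which must be
zero. Hence $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Fm}]
The group $\Gamma$ is of type $F_m$ by Lemma \ref{DeltaFm}, (F1) and (F2). A finite conjugacy class lies
in $W$ by Lemma \ref{orbites}, and $G$ is transitive on the infinite set $W\setminus\{0\}$. So $\Gamma$
is ICC.

\emph{Inner amenability.} For $h\geqslant1$, let $\mu_h$ be the average, over all $n\in\N^r$ with
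$|n|=h$, of the uniform probability measures on $D_n\setminus\{0\}$. It is invariant under conjugation
by $W$ and $Q$. Let $g\in G$. There is $c$ such that $gD_n=D_{n+\nu(g)}$ whenever all $n_j\geqslant c$,
and we have $|n+\nu(g)|=|n|$. Among the $n$ with $|n|=h$, the proportion having a coordinate below $c$
tends to $0$ as $h\to\infty$. Hence $\|g\mu_hg^{-1}-\mu_h\|_1\to0$, and $\Gamma$ is inner amenable.

\emph{Fullness.} Let $M=L(\Gamma)$ and $P=L(Q)'\cap M$. The space $L^2(P)$ consists of the vectors of
$\ell^2(\Gamma)$ fixed under conjugation by $Q$. By Lemma \ref{orbites}, it is the closed span of the
indicator functions of the $Q$-orbits in $W$. For $i\geqslant1$, the elements of $E^d$ killed by $x^i$
but not by $x^{i-1}$ correspond to the unimodular vectors over the local ring $\F_2[x]/(x^i)$.
Elementary matrices act transitively on these vectors. So the indicator function of each orbit is a
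linear combination of those of the $D_n$. It follows that $P$ is generated by the commuting projections
$$p_{j,i}=2^{-di}\sum_{w\in V_{j,1}\oplus\dots\oplus V_{j,i}}u_w\qquad(1\leqslant j\leqslant r,\ i\geqslant0),$$
where the $u_w$ are the canonical unitaries. For fixed $j$ they decrease from $1$ to $0$, since
$\tau(p_{j,i})=2^{-di}$. The products $\prod_j(p_{j,n_j}-p_{j,n_j+1})$, for $n\in\N^r$, are therefore
minimal projections of $P$ with sum $1$. Thus $P$ is abelian and atomic. Its unit ball is compact for
$\|\cdot\|_2$, and $P^\omega=P$.

Since $Q$ has property (T), a sequence in $\ell^2(\Gamma)$ which is asymptotically fixed by $Q$ is
asymptotically contained in $L^2(P)$. Hence $M'\cap M^\omega\subseteq P^\omega=P\subseteq M$, and so
$M'\cap M^\omega=Z(M)=\C$.

\emph{HNN decompositions.} The map $\nu_1$ extends to a surjective homomorphism $\Gamma\to\Z$ which is
trivial on $W$ and $Q$. So $\Gamma=\Lambda\rtimes\Z$, where $\Lambda$ is its kernel, and this is an
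ascending extension. For a non-ascending example, take $\Gamma'=HNN(\Gamma,\Delta,\Delta,\id)$, which is
of type $F_m$ by (F1). The stable letter centralizes $W$, so the measures $\mu_h$ show that $\Gamma'$ is
inner amenable. As in Example \ref{groupes}, we have $z_+=z_-=0$. Theorem \ref{suites} gives
$$L(\Gamma')'\cap L(\Gamma')^\omega=L(\Gamma)'\cap L(\Delta)^\omega=\C .$$
Hence $\Gamma'$ is ICC and its factor does not have property Gamma.
\end{proof}

\end{document}
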